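\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Fur}{F^{\mathrm{ur}}}
\newcommand{\Xl}{\widetilde{X}_{L,3}^{\Sigma}(\lambda)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Extended Deligne-Lusztig varieties for $\GL_2$ and $\SL_2$]
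{A short proof of Stasinski's theorem on extended Deligne-Lusztig
varieties for $\GL_2$ and $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stasinski showed that the extended Deligne-Lusztig variety attached to a
ramified torus of $\GL_2$ or $\SL_2$ over $\Fq[[\varpi]]/(\varpi^2)$, with
$q$ odd, is an explicit finite homogeneous space, up to a group of scalars.
We prove this by evaluating one $2\times2$ determinant. The argument works
over any non-archimedean local field of odd residue characteristic.

We also recover, without classifying the irreducible representations of
$\SL_2(\Fq[[\varpi]]/(\varpi^2))$, the fact that all of them are afforded by
extended Deligne-Lusztig varieties, and we correct a related formula for the
cohomology of certain unramified varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $\OO_F$ be the valuation ring of a non-archimedean local field $F$, with
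prime element $\varpi$ and residue field $\Fq$, and put
$\OO_{F,r}=\OO_F/(\varpi^r)$. For a reductive group scheme $\mathbf{G}$ over
$\OO_F$, the construction of Deligne and Lusztig \cite{DL} has been carried
over to the finite groups $G_{F,r}=\mathbf{G}(\OO_{F,r})$ by Lusztig
\cite{Lusztig} and Stasinski \cite{St-unram}. The resulting varieties are
attached to unramified tori, and already for $\SL_2(\OO_{F,2})$ their
cohomology misses some irreducible representations.

To reach these, Stasinski \cite{St} attached \emph{extended Deligne-Lusztig
varieties} to the tamely ramified tori of $\GL_n$ and $\SL_n$. They are
defined using a ramified extension $L$ of the maximal unramified extension
$\Fur$, by one condition for each member of a set $\Sigma$ of automorphisms
of $L$. The main theorem of \cite{St} (Theorem~5.1 there) determines the
variety $\Xl$ which belongs to a ramified torus in the case $n=r=2$. Our
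purpose is to give a short proof of it, in the following form. The notation
is that of \cite{St} and is recalled below; in particular $\phi$ is a
Frobenius map, $Z$ is the centre, $U$ is the upper unitriangular subgroup,
and a superscript $1$ denotes the first congruence kernel.

\begin{thmintro}
Suppose that $q$ is odd and that $\mathbf{G}$ is $\GL_2$ or $\SL_2$. Then the
map $h\mapsto h\lambda$ induces a $G_{L,3}^{\Sigma}$-equivariant isomorphism
\[
G_{L,3}^{\Sigma}/(Z_{L,3}^1)^{\Sigma}(U_{L,3}^1)^{\Sigma}
\xrightarrow{\ \sim\ }\Xl/(Z_{L,3}^1)^{\phi}.
\]
\end{thmintro}

\noindent
In \cite{St} the field $F$ has positive characteristic, and the general case
is predicted in Section~6 of that paper.

The original proof computes the groups acting on the variety in coordinates,
descends to $\phi$-fixed points, and translates by $\lambda^{-1}$. It then
restricts in several stages the possible values of $g^{-1}\sigma(g)$, where
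$\sigma$ is the involution of $L/\Fur$, and ends with an inclusion between
images of the map $g\mapsto g^{-1}\sigma(g)$, which is left to a direct
computation. We need none of these steps, because the inverse of the
isomorphism can be written down. If $g$ represents a point of the variety,
then its first column is $x+\sqrt{\varpi}\,y$, where $x$ and $y$ have entries
in $\OO_{F,2}$. Up to a normalisation of determinants, the matrix with
columns $x$ and $y$ is the required element $h$.

Describing a Deligne-Lusztig variety by means of a single column is a
standard device (cf.~\cite{DL}, Section~2, and \cite{Lusztig}, Section~3).
Splitting that column into two parts imitates the familiar proof that
$\GL_2(\mathbb{R})$ is transitive on $\mathbb{C}\setminus\mathbb{R}$. A
precursor of the theorem, for a different variety, was obtained from explicit
equations in \cite{St-pre}, where a more conceptual argument is asked for.
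Later, Ivanov \cite{Ivanov} found zero-dimensional affine analogues of $\Xl$
for $\GL_2(F)$, Chen \cite{Chen} realised the nilpotent representations of
$\GL_n$ and $\SL_n$ by a construction with flags, and Ivanov and Nie
\cite{IN} gave a new form of Deligne-Lusztig induction for tamely ramified
tori. These works concern other varieties, and we know of no earlier proof of
the theorem above apart from that in \cite{St}.

The paper is organised as follows. Section~\ref{sec:notation} fixes notation.
In Section~\ref{sec:main} we prove the theorem, using nothing from \cite{St}
but the definition of the variety, and deduce that $\Xl$ affords all the
nilpotent representations. Section~\ref{sec:unram}, which is not needed for
the theorem, deals with the two other results announced in the introduction
of \cite{St}. In Subsection~\ref{sub:cusp} we show that $\Xl$ and one
unramified variety together afford every irreducible representation of
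$\SL_2(\Fq[[\varpi]]/(\varpi^2))$. In Subsection~\ref{sub:inad} we show that
the formula in \cite{St}, Theorem~3.5, has to be modified, although its
application there is unaffected. The final section comments on higher levels.

\section{Notation and general facts}\label{sec:notation}

We assume that $q$ is odd, except in Subsection~\ref{sub:inad}. Put
$t=\sqrt{\varpi}$ and $L=\Fur(t)$. Let $\phi$ be the automorphism of $L$
which fixes $t$ and restricts to the Frobenius automorphism of $\Fur/F$. Let
$\sigma$ be the automorphism of $L/\Fur$ with $\sigma(t)=-t$, and set
$\Sigma=\{\phi,\sigma\}$. For $E=F$, $\Fur$ or $L$, we write $\OO_{E,r}$ for
the quotient of $\OO_E$ by the $r$th power of its maximal ideal. Thus
$t\varpi=t^3=0$ in $\OO_{L,3}$. From $\OO_L=\OO_{\Fur}\oplus t\OO_{\Fur}$ we
get
\[
\OO_{L,3}=\OO_{\Fur,2}\oplus t\Fbar,\qquad
\OO_{L,3}^{\phi}=\OO_{F,2}\oplus t\Fq,\qquad
\OO_{L,3}^{\Sigma}=\OO_{F,2}.
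\]

Let $\mathbf{G}$ be $\GL_2$ or $\SL_2$, and let $\mathbf{B}$, $\mathbf{U}$,
$\mathbf{T}$ and $\mathbf{Z}$ be its subgroups of upper triangular, upper
unitriangular, diagonal and scalar matrices. If $\mathbf{H}$ is any of these
groups, we put $H_{E,r}=\mathbf{H}(\OO_{E,r})$ and let $H_{E,r}^1$ be the
kernel of $H_{E,r}\to H_{E,1}$. The subscript $\Fur$ is omitted. The groups
$H_r$ and $H_{L,r}$ are algebraic groups over $\Fbar$ via the Greenberg
functor, and we have $H_{L,3}^{\Sigma}=H_{F,2}$ and
$(H_{L,3}^1)^{\Sigma}=H_{F,2}^1$. As in \cite{St}, varieties are reduced and
are identified with their sets of $\Fbar$-points.

We will use three immediate observations.
\begin{enumerate}
\item[(a)] Each element of $\OO_{L,3}^{\phi}$ has the form $x+ty$ with
$x,y\in\OO_{F,2}$. Here $x$ is unique, and $y$ is unique modulo $\varpi$.
\item[(b)] Squaring is a bijection of the group $1+t\OO_{L,3}^{\phi}$, since
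this group has odd order $q^2$.
\item[(c)] Let $R$ be a commutative ring and $g,g'\in\GL_2(R)$. Then
$g'\in g\mathbf{U}(R)$ if and only if $g$ and $g'$ have the same first column
and the same determinant.
\end{enumerate}
We identify scalar matrices with scalars. Then $(Z_{L,3}^1)^{\phi}$ is the
group in (b) when $\mathbf{G}=\GL_2$, and is trivial when $\mathbf{G}=\SL_2$.
The determinant of the matrix with columns $v,w$ is written $\det(v,w)$.

Fix a prime $l$ not dividing $q$. If a finite group acts on a variety $X$, we
write $H_c^*(X)$ for the virtual representation $\sum_i(-1)^iH_c^i(X,\Ql)$,
and say that $X$ \emph{affords} the irreducible representations which have
non-zero multiplicity in it. When $X$ is finite, $H_c^*(X)$ is the
permutation representation on $X$.

\section{Extended Deligne-Lusztig varieties for $\GL_2$ and $\SL_2$}
\label{sec:main}

We first recall the definition from \cite{St}, Section~5. Put
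\[
\lambda=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
e=\lambda^{-1}\sigma(\lambda)=\begin{pmatrix}1&0\\-2t&1\end{pmatrix}.
\]
The first column of $\lambda$ is an eigenvector of $\smat{0}{1}{\varpi}{0}$,
whose centraliser is the ramified torus in question. Set
\begin{align*}
Y&=\{g\in G_{L,3}\mid g^{-1}\phi(g)\in U_{L,3},\
      g^{-1}\sigma(g)\in eB_{L,3}\},\\
S(\lambda)&=\{b\in B_{L,3}\cap eB_{L,3}e^{-1}\mid b^{-1}\phi(b)\in U_{L,3}\}.
\end{align*}
The variety $Y$ contains $\lambda$. It is stable under left multiplication by
$G_{L,3}^{\Sigma}=G_{F,2}$, and under right multiplication by the group
$S(\lambda)$, which contains $(Z_{L,3}^1)^{\phi}$. By definition,
\[
\Xl=Y/S(\lambda)^0,
\]
where $S(\lambda)^0$ is the identity component of $S(\lambda)$.

\begin{lem}\label{lem:S}
We have $S(\lambda)^0=U_{L,3}\cap eB_{L,3}e^{-1}=U_{L,3}^1$.
\end{lem}

\begin{proof}
The lower left entry of $e^{-1}\smat{1}{c}{0}{1}e$ is $-4t^2c$, which
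vanishes exactly when $t$ divides $c$. This gives the second equality, so
$S(\lambda)\cap U_{L,3}$ is the connected group $U_{L,3}^1$. It has finite
index in $S(\lambda)$, because the diagonal entries of any element of
$S(\lambda)$ are fixed by $\phi$.
\end{proof}

\begin{thm}\label{thm:main}
The map $h\mapsto h\lambda$ induces a $G_{L,3}^{\Sigma}$-equivariant
isomorphism
\[
G_{L,3}^{\Sigma}/(Z_{L,3}^1)^{\Sigma}(U_{L,3}^1)^{\Sigma}
\xrightarrow{\ \sim\ }\Xl/(Z_{L,3}^1)^{\phi}.
\]
\end{thm}

\begin{proof}
Write $Z'=(Z_{L,3}^1)^{\phi}$, so that the right-hand side is $Y/Z'U_{L,3}^1$
by Lemma~\ref{lem:S}. We show that $G_{F,2}$ acts transitively on it, and
that the class of $\lambda$ has stabiliser $Z_{F,2}^1U_{F,2}^1$. This is
enough, since a bijection between finite reduced varieties is an isomorphism.

\emph{Transitivity.} Let $g\in Y$ have columns $v,w$. By (c), both $v$ and
$\det g$ are fixed by $\phi$. Multiplying $g$ by $z\in Z'$ multiplies
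$\det g$ by $z^2$, so by (a) and (b) we may assume that $\det g\in\OO_{F,2}$
(for $\SL_2$ this already holds). Write $v=x+ty$, where $x$ and $y$ have
entries in $\OO_{F,2}$, and let $h$ be the matrix with columns $x,y$.

Taking first columns in the relation $\sigma(g)\in geB_{L,3}$ gives
\[
x-ty=a(v-2tw)
\]
for some $a\in\OO_{L,3}$. Here $a\equiv1\bmod t$, because
$x\equiv v\not\equiv0\bmod t$. Applying $\det(v,\,\cdot\,)$ to both sides, we
obtain
\begin{equation}\label{eq:det}
-2t\det h=-2ta\det g.
\end{equation}
Hence $\det h\equiv\det g\bmod t$, so $\det h$ is a unit and
$\det g/\det h\in1+\varpi\OO_{F,2}$. Multiplying $y$ by this ratio does not
change $ty$, so we may assume that $\det h=\det g$. In particular
$h\in G_{F,2}$.

Now $h\lambda$ and $g$ have the same determinant and the same first column
$x+ty$. By (c), $g=h\lambda u$ with $u\in U_{L,3}$. Since $\lambda u=h^{-1}g$
lies in $Y$, we have $u^{-1}e\sigma(u)\in eB_{L,3}$, that is,
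$u\in eB_{L,3}e^{-1}$. Thus $u\in U_{L,3}^1$ by Lemma~\ref{lem:S}, and $g$
lies in the class of $h\lambda$.

\emph{The stabiliser.} Suppose that $h\lambda=\lambda zu$, with
$h\in G_{F,2}$, $z\in Z'$ and $u\in U_{L,3}^1$. Then $z^2=\det h$ is fixed by
$\sigma$, hence so is $z$, by (b). Therefore $z\in Z_{F,2}^1$, and $z^{-1}h$
is an element of $\SL_2(\OO_{F,2})$ whose columns $x,y$ satisfy
$x+ty=\binom{1}{t}$. By (a) we have $x=\binom{1}{0}$ and
$y\equiv\binom{0}{1}\bmod\varpi$, so $z^{-1}h\in U_{F,2}^1$. Conversely, the
elements of $Z_{F,2}^1U_{F,2}^1$ lie in $Z'U_{L,3}^1$, and they commute with
$\lambda$ because $t\varpi=0$.
\end{proof}

To see which representations this produces, let $\mathfrak{g}$ be
$\mathfrak{gl}_2(\Fq)$ or $\mathfrak{sl}_2(\Fq)$, according as $\mathbf{G}$
is $\GL_2$ or $\SL_2$, and fix a non-trivial character
$\psi:\Fq\to\Ql^{\times}$. The trace form on $\mathfrak{g}$ is
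non-degenerate, so the characters of the abelian normal subgroup
$G_{F,2}^1=1+\varpi\mathfrak{g}$ are
\[
\psi_{\beta}(1+\varpi X)=\psi(\Tr(\beta X)),\qquad\beta\in\mathfrak{g}.
\]
By Clifford's theorem, the elements $\beta$ for which $\psi_{\beta}$ occurs
in a given irreducible representation $\pi$ of $G_{F,2}$ form a single
conjugacy class under $G_{F,1}$, the \emph{orbit} of $\pi$. We call $\pi$
\emph{nilpotent} if these $\beta$ are non-zero and nilpotent, and
\emph{cuspidal} if they have no eigenvalue in $\Fq$.

\begin{cor}\label{cor:nilp}
The variety $\Xl$ is finite, and its cohomology contains
$\Ind_{Z_{F,2}^1U_{F,2}^1}^{G_{F,2}}\mathbf{1}$. It affords every nilpotent
representation of $G_{F,2}$. For $\mathbf{G}=\SL_2$, it affords every
irreducible representation which is not cuspidal.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:main}. If $\pi$ is as
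in the second or third assertion, then its orbit contains an upper triangular
$\beta$ of trace zero. For this $\beta$ the character $\psi_{\beta}$ is
trivial on $Z_{F,2}^1U_{F,2}^1$. So $\pi$ has a non-zero vector fixed by that
group, and we conclude by Frobenius reciprocity.
\end{proof}

\section{The unramified varieties}\label{sec:unram}

In this section $\mathbf{G}=\SL_2$, and $\mathcal{L}:G_2\to G_2$ is the Lang
map $g\mapsto g^{-1}\phi(g)$. By (c), an element $g$ lies in
$\mathcal{L}^{-1}(xU_2)$ if and only if $\phi(g)$ and $gx$ have the same
first column. We use two standard properties of $H_c^*$ (see \cite{DM}, 10.7
and 10.12). It is additive for a partition into a stable open subvariety and
its complement. Moreover, $H_c^*(X)=H_c^*(X')$ if there is an equivariant
surjective morphism $X\to X'$ whose fibres are affine spaces of a fixed
dimension.

\subsection{The cuspidal representations}\label{sub:cusp}

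Assume here that $F=\Fq((\varpi))$, and let $\dot w=\smat{0}{-1}{1}{0}$. The
variety attached to the non-split unramified torus is
$\widetilde{X}_2(\dot w)=\mathcal{L}^{-1}(\dot wU_2)$; it is an extended
Deligne-Lusztig variety for the trivial extension of $\Fur$. Its cohomology
was determined by Lusztig (\cite{Lusztig}, Section~3; see \cite{IMT} for
$\GL_2$). For completeness we prove the small part of his result that we
need, and we claim no novelty for the statement or the method.

\begin{prop}\label{prop:cusp}
The variety $\widetilde{X}_2(\dot w)$ affords every cuspidal representation
of $G_{F,2}$.
\end{prop}

\begin{proof}
The points of $\widetilde{X}_2(\dot w)$ are the matrices with columns
$v,\phi(v)$, where $\det(v,\phi(v))=1$. Write $v=v_0+\varpi v_1$, with $v_0$
and $v_1$ over $\Fbar$. Then $v_0,\phi(v_0)$ is a basis, and on putting
$v_1=av_0+b\phi(v_0)$ the equation becomes
\[
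\det(v_0,\phi(v_0))=1,\qquad a+a^q+\tau b^q=0,\qquad
\text{where }\tau=\det(v_0,\phi^2(v_0)).
\]
The function $\tau$ is $G_{F,2}$-invariant. Where $\tau\neq0$, the fibres of
$v\mapsto v_0$ are affine lines, with coordinate $a+\tau^{1/q}b$. Since
$G_{F,2}^1$ does not move $v_0$, this open part affords no cuspidal
representation. Where $\tau=0$, we have $\phi^2(v_0)=-v_0$ and $a^q=-a$,
while $b$ is arbitrary. This closed part therefore contributes the
permutation representation on the finite set of pairs $(v_0,a)$.

Let $\pi$ be cuspidal, with $\beta$ in its orbit, and let $v_0$ be an
eigenvector of $\beta$. As $\phi$ interchanges the two eigenlines of $\beta$,
we have $\tau=0$, and we can scale $v_0$ so that $\det(v_0,\phi(v_0))=1$. An
element of $G_{F,2}$ which stabilises the pair $(v_0,0)$ fixes $v_0$ and
$\phi(v_0)$ modulo $\varpi$, so it has the form $1+\varpi X$. It adds to $a$
the upper left entry of $X$ in the basis $v_0,\phi(v_0)$, so this entry is
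zero. In that basis $X$ has zero diagonal, since $\Tr X=0$, while $\beta$ is
diagonal. Hence $\Tr(\beta X)=0$. Thus $\psi_{\beta}$ is trivial on the
stabiliser of $(v_0,0)$, and $\pi$ occurs in the permutation representation
by Frobenius reciprocity.
\end{proof}

Together with Corollary~\ref{cor:nilp}, this gives the following.

\begin{cor}
For odd $q$, each irreducible representation of the group
$\SL_2(\Fq[[\varpi]]/(\varpi^2))$ is afforded by $\Xl$ or by
$\widetilde{X}_2(\dot w)$.\qed
\end{cor}

\subsection{The varieties $\mathcal{L}^{-1}(yU_2)$}\label{sub:inad}

Now let $F$ and $q$ be arbitrary. Put $A=\OO_{\Fur,2}$, and let
$y=\smat{1}{0}{c}{1}$ with $c\in\varpi A$. Taking first columns identifies
$\widetilde{X}_2(1)=\mathcal{L}^{-1}(U_2)/U_2$ with $G_{F,2}/U_{F,2}$. So for
$y=1$ the cohomology of $\mathcal{L}^{-1}(yU_2)$ is
$\Ind_{U_{F,2}}^{G_{F,2}}\mathbf{1}$, of dimension $q^2(q^2-1)$. Theorem~3.5
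of \cite{St} asserts the same for every $y$. For $y\neq1$ the representation
is in fact smaller. In positive characteristic, the count of components in
the following proof is already in \cite{Lusztig}, 3.3.

\begin{prop}\label{prop:inad}
If $y\neq1$, then
\[
H_c^*(\mathcal{L}^{-1}(yU_2))=\Ind_{T_{F,2}^1U_{F,2}}^{G_{F,2}}\mathbf{1},
\]
which is a subrepresentation of $\Ind_{U_{F,2}}^{G_{F,2}}\mathbf{1}$ of
dimension $q(q^2-1)$.
\end{prop}

\begin{proof}
An element of $G_2$ with columns $v,w$ lies in $\mathcal{L}^{-1}(yU_2)$ if
and only if $\phi(v)=v+cw$. The reduction of $v$ is then one of the $q^2-1$
non-zero vectors over $\Fq$, and $G_{F,2}$ permutes these transitively. The
fibre over $\binom{1}{0}$ consists of the matrices $\smat{1+a}{b}{s}{d}$ with
$a,s\in\varpi A$, $b\in A$ and $d=(1+a)^{-1}(1+bs)$, such that
\[
\phi(a)-a=cb,\qquad\phi(s)-s=c.
\]
The first equation defines a closed subgroup of $\varpi A\times A$, which
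projects onto the first factor with kernel $0\times\varpi A$. It is thus a
connected unipotent group of dimension two, hence an affine plane. The
solutions of the second equation form a coset of $\varpi\OO_{F,2}$. The fibre
is therefore a disjoint union of $q$ affine planes, indexed by $s$.

An element of $G_{F,2}$ which preserves this fibre adds its own lower left
entry to $s$, and that entry can be any element of $\varpi\OO_{F,2}$. Hence
$G_{F,2}$ is transitive on the $q(q^2-1)$ planes which make up
$\mathcal{L}^{-1}(yU_2)$, and each plane in our fibre has stabiliser
$T_{F,2}^1U_{F,2}$.
\end{proof}

\begin{rem*}
In \cite{St}, Theorem~3.5 is used to show that $\mathcal{L}^{-1}(yU_2)$
affords nothing beyond what $\widetilde{X}_2(1)$ affords.
Proposition~\ref{prop:inad} gives the same conclusion, so the inadequacy of
the unramified varieties established there is unaffected.
\end{rem*}

\section{Further directions}

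The identity \eqref{eq:det} is not special to level three. Define $Y$ and
$S(\lambda)$ by the same formulas inside $G_{L,2m-1}$, with $m\geq2$, so that
$G_{F,m}$ acts on $Y$. Given $g\in Y$, form $h$ from its first column as
before. Then \eqref{eq:det} again gives $\det h\equiv\det g\bmod t$, so $h$
is invertible. For $\SL_2$ we divide $h$ by a square root of
$\det h\in1+\varpi\OO_{F,m}$, and in both cases we obtain $h\in G_{F,m}$ such
that $g=h\lambda b$ with $b$ upper triangular. The condition $\lambda b\in Y$
says precisely that $b\in S(\lambda)$. Hence
\[
Y=G_{F,m}\,\lambda\,S(\lambda)\qquad\text{for every }m\geq2.
\]

For $\GL_n$ and a totally and tamely ramified torus, with $t^n=\varpi$, a
$\phi$-fixed column can likewise be written as
$x_0+tx_1+\dots+t^{n-1}x_{n-1}$, and the matrix with columns $x_i$ is a
natural candidate for $h$. It would be interesting to know at which levels
this describes the extended Deligne-Lusztig varieties. We have not settled
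this.

\begin{thebibliography}{10}

\bibitem{Chen}
Z.~Chen, \emph{Flags and orbits of connected reductive groups over local
rings}, Math. Ann. \textbf{376} (2020); arXiv:1904.00769.

\bibitem{DL}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over
finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem{DM}
F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type},
London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem{IMT}
T.~Ito, Y.~Mieda and T.~Tsushima, \emph{On the cohomology of the Lubin-Tate
curve of level 2 and the Lusztig theory over finite rings}, arXiv:1109.5263.

\bibitem{Ivanov}
A.~B.~Ivanov, \emph{Ramified automorphic induction and zero-dimensional
affine Deligne-Lusztig varieties}, Math. Z. \textbf{288} (2018);
arXiv:1512.07530.

\bibitem{IN}
A.~B.~Ivanov and S.~Nie, \emph{Deep level Deligne-Lusztig induction for
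tamely ramified tori}, arXiv:2601.06929.

\bibitem{Lusztig}
G.~Lusztig, \emph{Representations of reductive groups over finite rings},
Represent. Theory \textbf{8} (2004), 1--14. References are to the version
arXiv:math/0208037.

\bibitem{St-pre}
A.~Stasinski, \emph{Representations of reductive groups over finite rings and
extended Deligne-Lusztig varieties}, arXiv:math/0403487.

\bibitem{St-unram}
A.~Stasinski, \emph{Unramified representations of reductive groups over
finite rings}, Represent. Theory \textbf{13} (2009), 636--656.

\bibitem{St}
A.~Stasinski, \emph{Extended Deligne-Lusztig varieties for general and
special linear groups}, Adv. Math. \textbf{226} (2011), 2825--2853.
References are to the version arXiv:0911.4593.

\end{thebibliography}

\end{document}
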